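\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}{Example}
\newcommand{\Lop}{\mathbb L}
\newcommand{\Aop}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\SC}{\mathscr S}
\newcommand{\OO}{\mathscr O}
\newcommand{\cone}{\mathscr C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}
\title[The spectral type of the Leray transform]
{The spectral type of the Leray transform for strongly $\C$-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
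The Leray transform $\Lop$ is studied on smoothly bounded strongly $\C$-convex domains with no symmetry. In the Reinhardt case $\Lop^*\Lop$ and the Kerzman--Stein operator are known to have bases of eigenfunctions. This is shown to fail on an open dense set of domains in every dimension $n\ge2$. For a generic domain in $\C^2$ the absolutely continuous spectrum of $\Lop^*\Lop$ fills the whole non-zero essential spectrum, and the singular spectrum is nowhere dense. The proofs relate the spectral type to the contact geometry of the level sets of a projective invariant, in particular to their convexity in the sense of Giroux.
\end{abstract}

\maketitle

\section{Introduction}\label{S:int}

On a smoothly bounded planar domain the Cauchy transform differs from the Szeg\H o projection by a compact operator \cite{KS2}. For $\C$-convex domains in $\C^n$ the Cauchy transform is replaced by the Leray transform $\Lop$. The difference is then no longer compact, and the spectrum of $\Lop^*\Lop$ carries information about the shape of the boundary.

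Barrett and Lanzani \cite{BL} determined this spectrum for smooth strongly convex Reinhardt domains in $\C^2$. The essential spectrum consists of $0$ and an interval, and there is an orthogonal basis of eigenfunctions. Thus the interval is densely filled with eigenvalues. They ended by asking how much of their theory survives without symmetry and in higher dimension. Here we answer this question for the basis of eigenfunctions. We find that
\begin{itemize}
\item[(A)] in every dimension $n\ge2$ there is no such basis for an open dense set of domains;
\item[(B)] for a generic domain in $\C^2$ the picture is the reverse of the Reinhardt one: the interval is filled with absolutely continuous spectrum, and the eigenvalues are nowhere dense;
\item[(C)] both facts come from the contact geometry of the boundary, and hold for all smooth boundary measures at once.
\end{itemize}

Let $D\subset\C^n$, $n\ge2$, be a bounded domain with a $C^\infty$ defining function $\rho$. Let $\xi_\zeta$ be the complex tangent space at $\zeta\in bD$, and let $Q_\zeta$ be half the real Hessian of $\rho$ at $\zeta$. The domain is {\em strongly $\C$-convex} if each $Q_\zeta$ is positive definite on $\xi_\zeta$. We write $\SC_n$ for the class of these domains. The domains near a given one are described by normal graphs $u\in C^\infty(bD)$; with the resulting $C^\infty$ topology $\SC_n$ is a Baire space.

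The Leray integral is
\begin{equation}\label{E:L}
\Lop f(z)=\frac1{(2\pi i)^n}\int_{bD}f(\zeta)\,
\frac{\partial\rho\wedge(\overline\partial\partial\rho)^{n-1}(\zeta)}
{[\partial\rho(\zeta)\bullet(\zeta-z)]^n},\qquad z\in D.
\end{equation}
By a {\em smooth measure} we mean a positive $C^\infty$ multiple $\mu$ of surface measure. Passing to boundary values makes $\Lop$ a bounded projection of $L^2(bD,\mu)$ onto the Hardy space $H^2$ (see \cite{KS1}, \cite{LS}). Its adjoint is denoted by $\Lop^*_\mu$.

In a suitable complex basis of $\xi_\zeta$ we have
\begin{equation}\label{E:beta}
Q_\zeta(v)=\sum_{j=1}^{n-1}\left(|v_j|^2+\beta_j\Re v_j^2\right),\qquad 0\le\beta_j<1,
\end{equation}
and we set
\begin{equation}\label{E:h}
h(\zeta)=\prod_{j=1}^{n-1}(1-\beta_j^2)^{-1/2}.
\end{equation}
This is a projective invariant (see \cite{Bar}). For Reinhardt domains in $\C^2$ it is the function $\sqrt{p\,p^*}/2$ of \cite{BL}.

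We consider two properties of a self-adjoint operator on an open set $U\subset\R$.
\begin{itemize}
\item[(AC)] On every open interval $J\subset U$ the absolutely continuous part of the operator has infinite multiplicity, that is, it has no finite cyclic set. In particular $U$ lies in the absolutely continuous spectrum.
\item[(NS)] There is no singular continuous spectrum in $U$, and each compact subset of $U$ contains only finitely many eigenvalues, counted with multiplicity.
\end{itemize}
Our main results are the following.

\begin{Thm}\label{T:two}
For every $D$ in a residual subset of $\SC_2$ the set $h(bD)$ is a non-degenerate interval, and it contains an open dense subset $U$ on which $\Lop_\mu^*\Lop$ satisfies {\rm(AC)} and {\rm(NS)} for every smooth measure $\mu$.

In particular, the absolutely continuous spectrum of $\Lop^*_\mu\Lop$ is equal to $h(bD)$, which is the whole non-zero essential spectrum, and the singular spectrum is nowhere dense.
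\end{Thm}

\begin{Thm}\label{T:all}
Let $n\ge2$. For every $D$ in an open dense subset of $\SC_n$ there is $\epsilon>0$ such that $\Lop_\mu^*\Lop$ satisfies {\rm(AC)} and {\rm(NS)} on $(\max h-\epsilon,\max h)$ for every smooth measure $\mu$. In particular, $\Lop_\mu^*\Lop$ has no basis of eigenfunctions.
\end{Thm}

Both theorems rest on criteria that apply to an individual domain. The distribution $\xi$ is a contact structure on $bD$. A {\em contact vector field} is one whose flow preserves $\xi$. Choose a contact form $\alpha$ with kernel $\xi$, and define a section $Z$ of $\xi$ by
\begin{equation}\label{E:Z}
d\alpha(Z,v)=-dh(v),\qquad v\in\xi.
\end{equation}
Then $Zh=0$. On a regular level set of $h$ the orbits of $Z$ form the characteristic foliation.

\begin{Def}\label{D:levels}
A value $E$ of $h$ is a {\em Giroux level} if there is a contact vector field $X$ with $Xh>0$ on $h^{-1}(E)$. It is a {\em one-way level} if there is a real function $b\in C^\infty(bD)$ such that the set $\{h=E,\ b=0\}$ is non-empty and $Zb>0$ on it.
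\end{Def}

The first condition says that $h^{-1}(E)$ is a regular level set which is convex in the sense of contact topology \cite{Gir}. The second says that some wall in $h^{-1}(E)$ is crossed by $Z$ in one direction only. It holds, for instance, when $Z$ has a hyperbolic attracting zero or closed orbit on a regular level set $h^{-1}(E)$.

\begin{Thm}\label{T:crit}
Let $D\in\SC_n$ and let $\mu$ be a smooth measure.
\begin{enumerate}
\item[(a)] Near each one-way level, $\Lop_\mu^*\Lop$ satisfies {\rm(AC)}.
\item[(b)] Near each Giroux level, $\Lop_\mu^*\Lop$ satisfies {\rm(AC)} and {\rm(NS)}.
\end{enumerate}
\end{Thm}

Thus a basis of eigenfunctions can exist only if no level is one-way. By Lemma \ref{L:max} below this already excludes every domain on which $h$ has a non-degenerate local extremum.

The Kerzman--Stein operator is $\Aop_\mu=\Lop_\mu^*-\Lop$.

\begin{Cor}\label{C:KS}
Whenever Theorem \ref{T:two}, \ref{T:all} or \ref{T:crit} gives {\rm(AC)} or {\rm(NS)} on an open set $U\subset(1,\infty)$, the same property holds for $i\Aop_\mu$ on $\{\pm\sqrt{E-1}:E\in U\}$.
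\end{Cor}

Earlier spectral descriptions of $\Lop^*\Lop$ use a group of symmetries to separate variables. Besides \cite{BL}, this is the case in the work of Barrett and Edholm \cite{BE1}, \cite{BE2} on unbounded model hypersurfaces, where the spectrum again consists of eigenvalues and their limits. They also conjecture the role of $h$ in the essential norm for general domains. The essential spectrum, however, does not distinguish dense eigenvalues from continuous spectrum. In one variable, continuous spectrum for the Kerzman--Stein operator is known to occur when the boundary is not smooth \cite{Bol}. Here it occurs for smooth, and even real-analytic, small perturbations of the sphere.

The closest work in method is that of Colin de Verdi\`ere and Saint-Raymond \cite{CS} and Colin de Verdi\`ere \cite{CdV} on pseudodifferential operators of order zero (see also \cite{DZ}). From them we take the idea of applying Mourre's theory with an escape function of degree one, obtained from a Morse--Smale foliation. In our setting such a function is the Hamiltonian of a transverse contact vector field. Part (a) of Theorem \ref{T:crit} needs no escape function; it uses a trace argument of the kind introduced by Voiculescu \cite{Voi}. Theorem \ref{T:two} also requires us to perturb the foliation by moving the domain. This can be done only in part of the level set, so we cannot quote the density theorems of Peixoto \cite{Pei} and Giroux \cite{Gir}. We adapt Peixoto's argument instead, following \cite{PM}.

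\medskip

The paper is arranged as follows. \S\ref{S:geo} collects the contact geometry. In \S\ref{S:Lt} we identify $\Lop\Lop^*_\mu$ with a Toeplitz operator. \S\ref{S:comm} contains the commutator estimates and the proofs of Theorem \ref{T:crit} and Corollary \ref{C:KS}. In \S\ref{S:pert} we perturb the boundary and prove Theorems \ref{T:two} and \ref{T:all}. Examples are given in \S\ref{S:ex}, and \S\ref{S:conc} has some final comments.

\section{Geometric considerations}\label{S:geo}

Write $M=bD$. Put $Q'(v)=\frac12(Q(v)+Q(iv))$. By \eqref{E:beta} we have $h^2=\det Q'/\det Q$, the determinants being those of real quadratic forms on $\xi$. Hence $h$ is smooth.

We take $\alpha=-2i\,\partial\rho|_{TM}$, and we let $R$ be its Reeb field. The cone
\[
\cone=\{\tau\alpha_\zeta:\zeta\in M,\ \tau>0\}\subset T^*M
\]
is symplectic, with form $d(\tau\alpha)$. Functions on $M$ are regarded as functions of degree zero on $\cone$. The Hamiltonian field of $h$ is $\tau^{-1}Z-(Rh)\partial_\tau$.

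A contact vector field $X$ is determined by the function $a=\alpha(X)$, which is arbitrary. The Hamiltonian field of $\tau a$ is the lift of $X$. Therefore
\begin{equation}\label{E:br}
\{h,b\}=\tau^{-1}Zb,\qquad Xh=\{\tau a,h\}=a\,Rh-Za.
\end{equation}
Since $a$ may be cut off, or changed in sign near one component of a level set, the transversality of a contact field can be checked one component at a time. By \eqref{E:br}, the set of pairs $(D,E)$ for which $E$ is a Giroux level is open.

The next two lemmas hold for any real $h\in C^\infty(M)$.

\begin{Lem}\label{L:wall}
Suppose that $\Sigma$ is a non-empty open and closed subset of $h^{-1}(E)$ and that $Xh>0$ on $\Sigma$ for some contact vector field $X$. Then $E$ is a one-way level. In particular, every Giroux level is one-way.
\end{Lem}

\begin{proof}
The set $\Sigma$ is a closed hypersurface transverse to $X$. If $a=\alpha(X)$ had no zero on $\Sigma$, then $X$ would be the Reeb field of $\alpha/a$ near $\Sigma$. Then $(d(\alpha/a))^{n-1}$ would be an exact volume form on $\Sigma$, contradicting Stokes' theorem. So $a$ has zeros on $\Sigma$, and at these $Za<0$ by \eqref{E:br}. Take $b=-a$ near $\Sigma$ and $b=1$ near the rest of $h^{-1}(E)$.
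\end{proof}

\begin{Lem}\label{L:max}
If $p$ is a non-degenerate local extremum of $h$, then there is a contact vector field $X$ with $Xh>0$ on a punctured neighborhood of $p$. Consequently $h$ has one-way levels. If all points where $h=\max h$ are non-degenerate, then every $E<\max h$ close enough to $\max h$ is a Giroux level.
\end{Lem}

\begin{proof}
Replacing $\alpha$ by $e^f\alpha$, with $f(p)=0$, changes $R(p)$ by an arbitrary vector of $\xi_p$. We may thus assume that $R(p)$ is orthogonal to $\xi_p$ for the Hessian of $h$. Choose Darboux coordinates centered at $p$, with $\alpha=dt+\sum(x_j\,dy_j-y_j\,dx_j)$. Then
\[
\pm(h-h(p))=q(x,y)+ct^2+O(|(x,y,t)|^3),
\]
where $q$ is positive definite and $c>0$. The field
\[
X=\pm\Big(\sum(x_j\partial_{x_j}+y_j\partial_{y_j})+2t\partial_t\Big)
\]
is a contact field, and $Xh=2q+4ct^2+O(|(x,y,t)|^3)$. This proves the first claim. The second follows by applying Lemma \ref{L:wall} to the small spheres $\{h=E\}$ around $p$. Under the last hypothesis, $h^{-1}(E)$ consists of finitely many such spheres.
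\end{proof}

\section{The Leray transform and Toeplitz operators}\label{S:Lt}

Let $S$ be the orthogonal projection of $L^2(M,\mu)$ onto $H^2$. A {\em Toeplitz operator of order $k$} is the restriction of $SP$ to $H^2\cap C^\infty(M)$, where $P$ is a classical pseudodifferential operator of order $k$. Its {\em symbol} is the restriction to $\cone$ of the principal symbol of $P$. Its {\em microsupport} is the closed subset of $M$ off which it is smoothing. For $f\in C^\infty(M)$ we write $T_f$ for the case where $P$ is multiplication by $f$.

We use the following facts, due to Boutet de Monvel, Sj\"ostrand and Guillemin \cite{BS}, \cite{Bou}, \cite{BG}. They hold on the boundary of any smoothly bounded strongly pseudoconvex domain.

\begin{itemize}
\item[(T1)] Toeplitz operators form an algebra. Symbols multiply, and the symbol of $i[A,B]$ is the Poisson bracket of the symbols. Where the symbol vanishes identically, the order drops by one. Every real homogeneous function on $\cone$ is the symbol of a symmetric operator with microsupport in the support of that function.

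\item[(T2)] Operators of order zero are bounded. They are compact exactly when the symbol vanishes, and their essential spectrum is the range of the symbol. An operator of order $k$ with non-zero symbol is of trace class if and only if $k<-n$.

\item[(T3)] Let $T$ be self-adjoint of order zero with symbol $h$, and let $\chi\in C^\infty(\R)$. Then $\chi(T)$ is a Toeplitz operator with symbol $\chi(h)$ and with microsupport in $h^{-1}(\supp\chi)$. (By \cite{BG}, \S2, one may write $T=SP$ with $P$ self-adjoint and commuting with $S$. Then $\chi(T)=S\chi(P)$, and \cite{Tay}, Chapter XII, applies.)

\item[(T4)] Near each ray of $\cone$ there is a Fourier integral operator $H$ with complex phase, from $\R^n$ to $M$, such that $H^*H=I$ and $HH^*=S$ microlocally. It is adapted to a homogeneous symplectic isomorphism from an open cone in $T^*\R^n$ into $\cone$. The map $P\mapsto HPH^*$ identifies classical pseudodifferential operators with Toeplitz operators, microlocally.
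\end{itemize}

In (T4), an operator is {\em adapted} to a symplectic isomorphism if two conditions hold. First, its canonical relation is positive, and its real points form the graph of the isomorphism. Second, at these points the null space of the associated non-negative Hermitian form is the complexified tangent space of the graph.

Put $\Delta(\zeta,z)=2\,\partial\rho(\zeta)\bullet(\zeta-z)$, and write \eqref{E:L} as
\[
\Lop f(z)=\int_M f(\zeta)\,\ell(\zeta)\,\Delta(\zeta,z)^{-n}\,d\mu(\zeta).
\]
Here $\ell$ is smooth and positive. Let $S_z\in H^2$ be the Szeg\H o kernel at $z\in D$. The description of this kernel in \cite{BS} shows that, as $z\to p\in M$,
\begin{equation}\label{E:Sz}
\|S_z\|^2\sim c_n\,\ell(p)\,|\rho(z)|^{-n},\qquad
\frac{|S_z|^2\,d\mu}{\|S_z\|^2}\longrightarrow\delta_p .
\end{equation}

\begin{Prop}\label{P:toe}
For $D\in\SC_n$, the restriction $T$ of $\Lop\Lop_\mu^*$ to $H^2$ is a self-adjoint Toeplitz operator of order zero whose symbol is the function $h$ of \eqref{E:h}.
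\end{Prop}

\begin{proof}
The function $\Delta(\zeta,z)$ has no zeros with $z\in\overline D\setminus\{\zeta\}$ (see \cite{APS}, \S2.5). Taylor's formula gives
\[
\Re\Delta=-\rho(z)+Q_\zeta(z-\zeta)+O(|z-\zeta|^3).
\]
For large $K$ the form $Q_\zeta(v)+K|2\partial\rho(\zeta)\bullet v|^2$ is positive definite on $\C^n$. Put $\Phi=\Delta-K\Delta^2$. Since $\Re\Phi=(1-2K\Re\Delta)\Re\Delta+K|\Delta|^2$, we obtain
\begin{equation}\label{E:Phi}
\Re\Phi\ge c\,(|\rho(z)|+|z-\zeta|^2)
\end{equation}
for $z\in\overline D$ near $\zeta$. Thus, near the diagonal,
\[
\Delta^{-n}=\frac{(1-K\Delta)^n}{(n-1)!}\int_0^\infty e^{-t\Phi}\,t^{n-1}\,dt .
\]
On the diagonal of $M\times M$ we have $d_z(i\Phi)=-d_\zeta(i\Phi)=\alpha$. Together with \eqref{E:Phi}, this shows that $\Lop$ is a Fourier integral operator with complex phase $it\Phi$, adapted to the identity map of $\cone$. It has the same order as $S$.

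Adjoints of adapted operators are adapted, and so are their products. Indeed, suppose that $(0,v)$ is tangent to one relation and $(v,0)$ to the next. The Hermitian form takes opposite values on these two vectors, so both are null, and hence $v=0$. The composition is therefore transverse, and the calculus of Melin and Sj\"ostrand \cite{MS} applies. The Hermitian form of the composite is the sum of the two forms, so it has the required null space.

It follows that $H^*\Lop\Lop^*_\mu H$ is adapted to the identity map of an open cone in $T^*\R^n$. Its canonical relation is then the diagonal, so it is a classical pseudodifferential operator, of order zero. Since $\Lop\Lop_\mu^*=S\Lop\Lop_\mu^*S$, property (T4) and a partition of unity show that $T$ is a Toeplitz operator of order zero.

Let $f$ be its symbol. Then $T-T_f$ is compact, and $S_z/\|S_z\|$ tends weakly to zero at the boundary. By \eqref{E:Sz},
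\begin{equation}\label{E:ber}
f(p)=\lim_{z\to p}\frac{\|\Lop_\mu^*S_z\|^2}{\|S_z\|^2}
=\lim_{z\to p}\frac1{\|S_z\|^2}\int_M\frac{\ell^2\,d\mu}{|\Delta(\cdot,z)|^{2n}} .
\end{equation}
After a complex affine change of coordinates we have $p=0$ and
\[
\rho=-\Re z_n+\phi(z')+O(|z_n||z|+|z'|^3),\qquad
\phi(z')=\sum_{j<n}\left(|z_j|^2+\beta_j\Re z_j^2\right).
\]
At $p$, the measure $\ell\,d\mu$ is a dimensional constant times Lebesgue measure in $(\zeta',\Im\zeta_n)$. Take $z=(0,\delta)$, and substitute $\zeta'=\sqrt\delta\,v$, $\Im\zeta_n=\delta t$. As $\delta\to0$,
\[
\delta^{-1}\Delta\longrightarrow 1+\phi(v)+i\Big(2\Im\sum\beta_jv_j^2-t\Big).
\]
Moreover $|\Delta|\ge c(\delta+|\zeta'|^2+|\Im\zeta_n|)$ near $p$, by \eqref{E:Phi} and the relation $\Delta=\delta-\zeta_n+O(|\zeta||\zeta-z|)$. We apply dominated convergence in \eqref{E:ber} and integrate first in $t$. This gives
\[
f(p)=c_n'\int_{\C^{n-1}}(1+\phi(v))^{1-2n}\,dv=c_n''\prod_j(1-\beta_j^2)^{-1/2}.
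\]
For the ball with surface measure $\Lop=S$, so $c''_n=1$.
\end{proof}

With respect to $H^2\oplus(H^2)^\perp$ we have
\[
\Lop=\begin{pmatrix}I&B\\0&0\end{pmatrix},\qquad
\Aop_\mu=\begin{pmatrix}0&-B\\B^*&0\end{pmatrix},\qquad T=I+BB^*.
\]
The polar decompositions of $\Lop$ and $B$ now give the following.

\begin{Cor}\label{C:equiv}
Off its kernel, $\Lop_\mu^*\Lop$ is unitarily equivalent to $T$. Its non-zero essential spectrum is $h(M)$. Off their kernels, $i\Aop_\mu$ and $\sqrt{T-I}\oplus(-\sqrt{T-I})$ are unitarily equivalent.
\end{Cor}

\section{Commutator estimates}\label{S:comm}

In this section $M$ bounds any smoothly bounded strongly pseudoconvex domain in $\C^n$, $n\ge2$. Definition \ref{D:levels} makes sense for any real $h\in C^\infty(M)$.

\begin{Thm}\label{T:toe}
Let $T$ be a self-adjoint Toeplitz operator of order zero with symbol $h$.
\begin{enumerate}
\item[(a)] Near each one-way level of $h$, the operator $T$ satisfies {\rm(AC)}.
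\item[(b)] Near each Giroux level of $h$, the operator $T$ satisfies {\rm(NS)}.
\end{enumerate}
\end{Thm}

\begin{proof}[Proof of Theorem \ref{T:crit} and Corollary \ref{C:KS}, assuming Theorem \ref{T:toe}]
Apply Theorem \ref{T:toe} to the operator of Proposition \ref{P:toe}, and use Lemma \ref{L:wall} and Corollary \ref{C:equiv}. For Corollary \ref{C:KS}, note that the maps $E\mapsto\pm\sqrt{E-1}$ are diffeomorphisms on $(1,\infty)$.
\end{proof}

Part (a) depends on the following lemma (compare \cite{Voi}).

\begin{Lem}\label{L:trace}
Let $T$ and $B$ be bounded self-adjoint operators on a separable Hilbert space. Suppose that $i[T,B]=P+N$, where $P\ge0$ and $N$ is of trace class. If the absolutely continuous part of $T$ has finite multiplicity, then $P$ is of trace class.
\end{Lem}

\begin{proof}
Write $T$ as a direct sum of multiplications by the variable on spaces $L^2(\nu_j)$. Finitely many of the finite measures $\nu_j$ are absolutely continuous, and the others are singular.

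Given a finite family of disjoint intervals $I$, let $\Pi$ be the projection of $L^2(\nu_j)$ onto the span of their indicator functions. If $e$ is the normalized indicator of $I$ and $c\in I$, then $\|(T-c)e\|\le|I|$. Hence the trace norm satisfies $\|[T,\Pi]\|_1\le2\sum|I|$.

At the $k$-th stage we use the summands with $j\le k$, and intervals of length at most $1/k$. If $\nu_j$ is absolutely continuous, we take a partition of $[-\|T\|,\|T\|]$. If $\nu_j$ is singular, we take intervals of total length at most $2^{-j}$ which carry all but $1/k$ of its mass. This gives finite-rank projections $\Pi_k\to I$ strongly, with $\|[T,\Pi_k]\|_1\le C$. Then
\[
\Tr(\Pi_kP\Pi_k)=i\Tr([\Pi_k,T]B)-\Tr(\Pi_kN)\le C\|B\|+\|N\|_1 .
\]
Let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:toe}, part (a)]
Let $E$ and $b$ be as in Definition \ref{D:levels}. Choose $\epsilon>0$ so that $Zb>0$ on
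\[
\Omega=\{|h-E|\le2\epsilon,\ |b|\le2\epsilon\}.
\]
Every Hamiltonian trajectory of $h$ in the cone over $\Omega$ runs from $b=-2\epsilon$ to $b=2\epsilon$ in finite time. Choose a real $\gamma\in C_0^\infty(-\epsilon,\epsilon)$ with $\gamma(0)\ne0$ and $\int\gamma^2=1$, and let $g'=\gamma^2$. Put $C=T_{\gamma(b)}$.

We construct, for $k=2,\dots,n+1$, self-adjoint Toeplitz operators $B$ of order $0$ and $W$ of order $-1$. The symbol of $W$ is positive, and the remainder
\begin{equation}\label{E:rem}
N=i[T,B]-CWC
\end{equation}
has two properties over some set $\{|h-E|<\epsilon_k\}$, $0<\epsilon_k\le\epsilon$: it has order $-k$, and its microsupport lies in $\{|b|\le\epsilon\}$.

For $k=2$, take $B=T_{g(b)}$, and let $W$ have a positive symbol equal to $\{h,b\}=\tau^{-1}Zb$ over $\Omega$. The symbols of order $-1$ in \eqref{E:rem} cancel. The condition on the microsupport holds because $g(b)$ is locally constant off the support of $\gamma(b)$.

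Suppose that the construction has been made for $k$. Let $r$ be the symbol of order $-k$ of $N$; it is real. Let $m$ be the function which is constant on each trajectory over $\Omega\cap\{|h-E|<\epsilon_k\}$ and equals the time integral of $r$ along it. It is homogeneous of degree $1-k$. The time integral of $\gamma(b)^2\{h,b\}$ along each trajectory is $1$. Integrating along trajectories, we therefore find a function $b_k$ of degree $1-k$, vanishing for $|b|\ge\epsilon$, such that
\[
r=\{h,b_k\}+\gamma(b)^2\,m\,\{h,b\}.
\]
Cut off $b_k$ and $m\{h,b\}$ without changing them where $|h-E|\le\epsilon_k/2$ and $|b|\le\epsilon$. Subtract from $B$ an operator with symbol $b_k$, and add to $W$ an operator with symbol $m\{h,b\}$, both chosen as in (T1). This gives the next stage, with $\epsilon_{k+1}=\epsilon_k/2$.

Now let $k=n+1$. The functions $h$ and $b$ have independent differentials on $\{h=E,b=0\}$, since $Z\neq0$, $Zh=0$ and $Zb>0$ there. So there is an open interval $I\ni E$, contained in $(E-\epsilon_k,E+\epsilon_k)$, all of whose points are values of $h$ on $\{b=0\}$. Let $J\subset I$ be an open interval, and let $\chi\in C_0^\infty(J)$ be real and non-zero. We have
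\[
i[T,\chi(T)B\chi(T)]=\chi(T)CWC\chi(T)+\chi(T)N\chi(T).
\]
The last term is of trace class by (T2) and (T3). Since $W$ is elliptic with positive symbol, it is non-negative up to an operator of finite rank.

Suppose that the absolutely continuous part of $T$ had finite multiplicity on $J$. Lemma \ref{L:trace}, applied on the spectral subspace of $J$, would show that $\chi(T)CWC\chi(T)$ is of trace class. But this operator has order $-1$, and its symbol $\chi(h)^2\gamma(b)^2\{h,b\}$ is not identically zero. This contradicts (T2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:toe}, part (b)]
We use Mourre's theorem (\cite{Mou}; \cite{ABG}, Chapter 7) in the following form. Let $A$ be self-adjoint, with a core preserved by $T$ and by $[T,A]$. Suppose that $[T,A]$ and $[[T,A],A]$ extend to bounded operators. Let $\chi$ be a real continuous function equal to $1$ on an open interval $I$, and suppose that
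\begin{equation}\label{E:mourre}
\chi(T)\,i[T,A]\,\chi(T)\ge c\,\chi(T)^2+K
\end{equation}
with $c>0$ and $K$ compact. Then $T$ satisfies (NS) on $I$.

Let $X$ be a contact field with $Xh\ge c>0$ on $\{|h-E|\le2\epsilon\}$. Let $A$ be a symmetric Toeplitz operator of order one with symbol $-\tau\alpha(X)$. Let $\Lambda\ge I$ be a self-adjoint elliptic Toeplitz operator of order one. Both $A$ and $[A,\Lambda]$ have order one, so $A$ is essentially self-adjoint on $H^2\cap C^\infty(M)$ by Nelson's commutator theorem (\cite{RS}, Theorem X.37).

The commutators $[T,A]$ and $[[T,A],A]$ have order zero. By \eqref{E:br} the symbol of $i[T,A]$ is $Xh$. Take $\chi\in C_0^\infty(E-2\epsilon,E+2\epsilon)$ equal to $1$ on $(E-\epsilon,E+\epsilon)$. Then $\chi(T)(i[T,A]-c)\chi(T)$ has the non-negative symbol $f=\chi(h)^2(Xh-c)$. It differs from $T_f\ge0$ by a compact operator, which proves \eqref{E:mourre}.
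\end{proof}

\section{Perturbation of the boundary}\label{S:pert}

Represent the boundaries near $M$ as normal graphs $u\in C^\infty(M)$, and pull all objects back to $M$. Then $\xi$ depends on the $1$-jet of $u$, and $h$ is a smooth function of the $2$-jet. Let $P$ be the derivative of this function with respect to the second derivatives of $u$. Since $h$ involves the Hessian only on $\xi$, the tensor $P$ lies in the symmetric square of $\xi$.

Wherever $h>1$ we have $P\ne0$. To see this, multiply all the $\beta_j$ in \eqref{E:beta} by a common factor near $1$. The derivatives of $u$ of order $k+2$ enter the derivatives of $h$ of order $k$ through contraction with $P$. This contraction is surjective, because its transpose is multiplication by a non-zero polynomial. Hence:
\begin{equation}\label{E:jets}
\parbox{0.82\textwidth}{where $h>1$, the derivatives of $h$ of order $k$ at a point may be varied freely by varying the derivatives of $u$ of order $k+2$.}
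\end{equation}

\begin{proof}[Proof of Theorem \ref{T:all}]
Consider the domains for which all points with $h=\max h$ are non-degenerate. They form an open set, and by Lemma \ref{L:max} and Theorem \ref{T:crit} they satisfy the conclusion.

To prove density we may assume that $\max h>1$, after changing the Hessian slightly at one point. By \eqref{E:jets}, the conditions $h>1$, $dh=0$ define a submanifold of the space of $3$-jets. Thom's transversality theorem gives arbitrarily small $u$ whose $3$-jet is transverse to it. For such $u$ all critical points of $h$ in $\{h>1\}$ are non-degenerate.
\end{proof}

For the rest of this section $n=2$.

\begin{Thm}\label{T:dense}
Fix $E>1$. The domains in $\SC_2$ for which $E$ is either a Giroux level or not a value of $h$ form an open dense set.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{T:two}, assuming Theorem \ref{T:dense}]
Intersect the sets given by Theorem \ref{T:dense}, for rational $E>1$, with the open dense set used in the proof of Theorem \ref{T:all}. For $D$ in this residual set, $h(bD)$ is a non-degenerate interval in $[1,\infty)$. The Giroux levels form an open dense subset $U$ of it. Now apply Theorem \ref{T:crit} and Corollary \ref{C:equiv}, and recall that the absolutely continuous spectrum is closed.
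\end{proof}

Openness in Theorem \ref{T:dense} was noted in \S\ref{S:geo}. To prove density, we first determine where the foliation can be perturbed.

If $k_1,k_2$ are the eigenvalues of $Q$ on $\xi$, then $h=(k_1+k_2)/(2\sqrt{k_1k_2})$. Where $h>1$, the derivatives of $h$ with respect to $k_1$ and $k_2$ are non-zero. So $P$ is a non-degenerate form on $\xi^*$ there. Put
\[
\sigma=P(dh,dh),\qquad G=\{h=E,\ \sigma\ne0\}.
\]
Note that $Z\ne0$ on $G$.

\begin{Lem}\label{L:good}
For an open dense set of domains, $E$ is a regular value of $h$, the zeros of $Z$ on $h^{-1}(E)$ are hyperbolic, and every non-constant orbit of $Z$ on $h^{-1}(E)$ meets $G$.
\end{Lem}

\begin{proof}
By \eqref{E:jets}, the conditions $h=E$, $dh|_\xi=0$ define a submanifold of codimension three in the space of $3$-jets. Transversality to it means that $E$ is a regular value and that the zeros of $Z$ on the level surface are non-degenerate. The characteristic field of a surface in a contact manifold has non-zero divergence at each zero (\cite{Gei}, \S2.5). So these zeros are hyperbolic.

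Where $dh|_\xi\ne0$, the vector $V=P(dh,\cdot)$ is non-zero. For $k=0,1,2$, the function $Z^k\sigma$ depends on the $(k+3)$-jet of $u$. Its derivative with respect to the derivatives of $u$ of order $k+3$ is the symmetric product $2\,P\cdot V\cdot Z^k$, which is non-zero. Thus the conditions
\[
Z\ne0,\qquad h=E,\qquad \sigma=Z\sigma=Z^2\sigma=0
\]
define a submanifold of codimension four in the space of $5$-jets. As $\dim M=3$, a generic jet avoids it.

Take a domain with both generic properties. Choose small neighborhoods of the zeros which contain no entire non-constant orbit, for this domain and for all nearby ones. On the compact remainder of the level surface $(\sigma,Z\sigma,Z^2\sigma)\ne0$, and this persists for nearby domains. For all these domains $\sigma$ cannot vanish identically on a non-constant orbit.
\end{proof}

\begin{Lem}\label{L:shift}
Let $E$ be a regular value, and let $I$ be an arc in $\Sigma=h^{-1}(E)$ transverse to $Z$ at a point $p\in G$, with coordinate $y$. Let $\psi$ be a smooth function on $I$ supported close enough to $p$, and let $\phi_t$ be the flow of $\psi\,\partial_y$. Then there is a continuous family $D_t\in\SC_2$, defined for small $|t|$ and with $D_0=D$, having the following property. The level surface $\{h=E\}$ of $D_t$ can be identified with $\Sigma$ so that its oriented foliation differs from that of $\Sigma$ only in a thin flow box just before $I$, and the passage through this box is composed with $\phi_t$.
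\end{Lem}

We call this perturbation a {\em shift}. Unless stated otherwise, $y(p)=0$, $\psi\ge0$, and $\psi=1$ near $p$.

\begin{proof}
Take flow box coordinates $(x,y)$ on $\Sigma$ with $I=\{x=0\}$. Extend them so as to be constant along a section of $\xi$ transverse to $\Sigma$. Then $\xi=\ker(dy-s\,dx)$ for a function $s$ vanishing on $\Sigma$. By the contact condition, $(x,y,s)$ are coordinates near $p$.

Let $\chi$ have integral $1$ and small support in $\{x<0\}$, and put $w_t=t\chi(x)\psi(y)$. Let $\Sigma_t$ be obtained from $\Sigma$ by replacing $\{s=0\}$ with $\{s=w_t\}$. Its characteristic foliation is given by $dy/dx=w_t$, so it has the required form.

Let $\eta$ be a cutoff function equal to $1$ near $0$, and consider
\[
u=\tfrac12\,\eta(s)\,(s-w_t)^2\,v(x,y).
\]
The $1$-jet of $u$ vanishes along $\Sigma_t$. So the perturbed boundary contains $\Sigma_t$, and has the same contact planes along it. The Hessian of $u$ on $\Sigma_t$ is $v\,(d(s-w_t))^2$.

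The requirement that $h=E$ on $\Sigma_t$ is therefore a scalar equation for $v$ at each point $(x,y)$. At $t=0$ it has the solution $v=0$, and its derivative with respect to $v$ there is $P(ds,ds)$. This is non-zero near $p\in G$. The implicit function theorem gives a smooth solution $v_t$. It vanishes off the support of $\chi\psi$ and tends to $0$ with $t$.

The new level set $\{h=E\}$ is a small perturbation of the regular level set $\Sigma$, and it contains $\Sigma_t$. Hence it equals $\Sigma_t$.
\end{proof}

We recall some facts about a smooth flow with hyperbolic zeros on a closed connected oriented surface. A point is {\em recurrent} if it is neither fixed nor periodic and belongs to both of its limit sets. A {\em connection} is an orbit from a saddle to a saddle. The {\em successor} of a connection, on a given side, is the unstable separatrix which nearby orbits on that side follow after passing the terminal saddle. A {\em polycycle} is a cyclic sequence of connections, each the successor of the previous one on a fixed side. It has a return map on that side.

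\begin{itemize}
\item[(S1)] If there are no recurrent points, then each limit set is a zero, a closed orbit or a polycycle.
\item[(S2)] Each recurrent point $p$ lies on a simple closed curve $C$ transverse to the flow. The first return map $f$ of $C$ preserves orientation. The boundary points of its domain lie on stable separatrices, and those of its range lie on unstable separatrices. If the flow has a zero, then $p$ is a limit of points of $C$ on stable separatrices, and also of points of $C$ on unstable separatrices.
\item[(S3)] Let the flow be the characteristic flow of a surface in a contact manifold. Suppose that there are finitely many closed orbits, all hyperbolic, that there are no connections, and that each limit set is a zero or a closed orbit. Then the surface is transverse to a contact vector field.
\end{itemize}
For (S1) and (S2) see \cite{PM}, Chapter 4, \S2, and \cite{ABZ}. Statement (S3) is Giroux's theorem (\cite{Gir}; \cite{Gei}, \S4.8).

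\begin{proof}[Proof of Theorem \ref{T:dense}]
Let $\OO$ be a small non-empty open set of domains which satisfy the conclusions of Lemma \ref{L:good} and for which $h^{-1}(E)\neq\emptyset$. We must find a domain in $\OO$ for which $E$ is a Giroux level. Transversality to a contact field is an open condition, so we may treat the components of $h^{-1}(E)$ one after another. Fix a component $\Sigma$. Shifts are available on every non-constant orbit, and we always take them small enough to remain in $\OO$.

In Steps 1--3 we shrink $\OO$ so that no domain in it has recurrent points or connections on $\Sigma$.

\smallskip
{\em Step 1: $\Sigma$ has no zeros.} Then $\Sigma$ is a torus. Suppose that there is a recurrent point, which we may take in $G$, and call it $y=0$ on the curve $C$ of (S2). The map $f$ is defined on all of $C$, and a shift replaces it by $f_t=\phi_t\circ f$. For some $k$ the point $f^k(0)$ is as close to $0$ as we please. The point $f_t^k(0)$ moves monotonically with $t$, at speed at least $1$ while it is near $0$. So a small shift produces a closed orbit. If there is no recurrent point, a closed orbit exists by (S1).

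A further shift, with $\psi(0)=0$ and $\psi'(0)\neq0$, makes the closed orbit hyperbolic. It then persists for nearby domains. It is not contractible, since there are no zeros, so its complement is an annulus. Hence the nearby domains have no recurrent points.

\smallskip
{\em Step 2: $\Sigma$ has zeros; removal of recurrence.} The number of connections is bounded on $\OO$. We claim that a domain at which it is largest has no recurrent points.

Suppose that $p\in G$ is recurrent. Take $C$ as in (S2), and consider shifts at $p$ in a box which meets no connection. These preserve all existing connections. Given $\delta>0$, there are points $y(0)$ and $z(0)$ of $C$ within $\delta$ of $p$, lying on an unstable and a stable separatrix respectively. We may assume that $y(0)<z(0)$; otherwise use negative $t$. These points continue as
\[
y(t)=f_t^j(\phi_t(a)),\qquad z(t)=f_t^{-l}(a').
\]
Here $a$ is the first point of the unstable separatrix on $C$, and $a'$ is the last point of the stable one.

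As long as both are defined and have not met, $y(t)$ increases at speed at least $1$ and $z(t)$ does not increase. So for some $t\le2\delta$ one of two things happens. Either $y(t)=z(t)$, or one of the iterates above reaches the boundary of the domain of $f_t^{\pm1}$. By (S2), there is a new connection in both cases. This contradicts maximality.

\smallskip
{\em Step 3: $\Sigma$ has zeros; trapping the separatrices.} A {\em trap} is a compact region whose boundary is crossed transversally inward, and which is either a disc in the basin of a sink or an annulus without zeros. An unstable separatrix is {\em trapped} if it enters a trap. For stable separatrices we reverse time. Being trapped is an open condition.

Shrink $\OO$ around a domain having the largest possible number of trapped separatrices. Then no perturbation within $\OO$ can trap a new one. By Step 2, applied to this smaller set, we may choose a domain in $\OO$ with no recurrent points. We make three claims about this domain.

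{\em There is no polycycle.} Suppose that there is one. Take a short transversal at a point of $G$ on one of its connections. The return map $f$ is defined for small $y>0$, and $f(0+)=0$. After a shift supported in $\{y>0\}$, if necessary, we have $f(y_0)\ne y_0$ for some small $y_0$. Reversing time if necessary, we have $f(y_0)<y_0$. A shift by a small $t>0$ replaces $f$ by $f+t$, which maps $[t/2,y_0]$ into its interior. This produces an annular trap. The former connection now arrives at $y=t$, so it has become trapped, which is impossible.

{\em Every separatrix other than a connection is trapped.} We may assume that it is unstable. By (S1), it tends to a sink or to a closed orbit, and in the first case it is trapped. In the second case take a transversal to the closed orbit at a point of $G$, with the separatrix approaching from $y>0$. Then $f(0)=0$ and $f(y_0)<y_0$ for small $y_0>0$. A small shift with $t>0$ again produces an annular trap, and the separatrix enters it. By maximality it was already trapped.

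{\em There is no connection.} Otherwise, follow successors on a fixed side. As there is no polycycle, we reach a connection whose successor is not a connection, and so is trapped. Shift this connection slightly toward that side. Use a box disjoint from the part of the successor that precedes the trap. The shifted separatrix follows the successor into the trap, which is again impossible.

Thus all separatrices are trapped, for this domain and hence throughout $\OO$. In particular there are no connections. By (S2), a recurrent point would lie in the closure of an unstable separatrix, and so its orbit would enter a trap. The Poincar\'e--Bendixson theorem excludes this.

\smallskip
{\em Step 4: closed orbits.} For each integer $N$, the domains in $\OO$ whose closed orbits of period at most $N$ are all hyperbolic form an open set. This set is also dense. Indeed, the union of these orbits is compact. It can therefore be covered by finitely many thin annuli, each with a transversal in $G$, and the same annuli serve for nearby domains. In one annulus a shift replaces the return map $f$ by $f+t$. By Sard's theorem, $f+t$ has only non-degenerate fixed points for almost every $t$. We treat the annuli in turn, with successively smaller shifts.

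By Baire's theorem, some domain in $\OO$ has only hyperbolic closed orbits. By (S1) and Steps 1--3, each limit set is a zero or a closed orbit. There are finitely many closed orbits. For otherwise they would accumulate at a hyperbolic closed orbit, a sink, a source, or a trapped separatrix, none of which is possible. Now (S3) completes the proof.
\end{proof}

\section{Examples}\label{S:ex}

\begin{Ex}
Let $D\in\SC_n$ and $\mu$ be invariant under $z\mapsto e^{i\theta}z$. Then $T$ commutes with these rotations, so it preserves the finite-dimensional space of homogeneous polynomials of each degree. Hence $\Lop_\mu^*\Lop$ has a basis of eigenfunctions, and its eigenvalues are dense in $h(bD)$. So the genericity hypotheses in Theorems \ref{T:two} and \ref{T:all} cannot be dropped.
\end{Ex}

\begin{Ex}
For small $\epsilon>0$, let $D_\epsilon$ be the component containing the origin of
\[
\{\,|z_1|^2+|z_2|^2+\epsilon\Re\big(z_1^2(1+z_2)\big)<1\,\}.
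\]
This is a strongly convex domain with real-analytic boundary. We claim that its Leray transform has properties (AC) and (NS) just below the top of the essential spectrum, for every smooth measure.

On the unit sphere $\xi$ is spanned by $(\bar z_2,-\bar z_1)$. Evaluating the Hessian on this vector shows that $\epsilon^{-2}\beta_1^2$ converges in $C^2$, as $\epsilon\to0$, to $m^2$, where
\[
m=|z_2|\,\big|\bar z_2+3|z_2|^2-2\big| .
\]
With $z_2=re^{i\theta}$ we have $m\le r(r+|3r^2-2|)\le2$, and $m=2$ only at $(0,1)$. Near that point
\[
m=2-\tfrac92|z_1|^2-\tfrac14\theta^2+\cdots .
\]
So for small $\epsilon$ the function $h$ has a unique maximum point, and it is non-degenerate. The claim follows from Lemma \ref{L:max} and Theorem \ref{T:crit}.
\end{Ex}

\section{Closing remarks}\label{S:conc}

\begin{itemize}
\item[(A)] Rosenblum \cite{Ros} proved that every non-scalar self-adjoint Toeplitz operator on the circle has purely absolutely continuous spectrum. This is false on the sphere in $\C^2$, where rotation-invariant symbols give diagonal operators. Theorem \ref{T:toe} provides a generic substitute.

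\begin{Prop}
Let $M$ bound a smoothly bounded strongly pseudoconvex domain in $\C^2$. For $f$ in a residual subset of $C^\infty(M,\R)$, the operator $T_f$ satisfies {\rm(AC)} and {\rm(NS)} on an open dense subset of $f(M)$.
\end{Prop}

\begin{proof}
Every closed oriented surface in a contact three-manifold is a $C^\infty$ limit of convex ones \cite{Gir}. Together with Sard's theorem, this shows that for each $E$ the functions for which $E$ is a Giroux level, or is not a value, form an open dense set. Intersect these sets over rational $E$, discard the constants, and apply Lemma \ref{L:wall} and Theorem \ref{T:toe}.
\end{proof}

\item[(B)] Theorem \ref{T:two} does not exclude singular spectrum on the closed nowhere dense set $h(bD)\setminus U$. We also do not know whether the theorem holds for $n\ge3$. The present proof cannot extend directly, since convex hypersurfaces are not smoothly dense in contact manifolds of higher dimension \cite{Cha}.
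\end{itemize}

\end{document}
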